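\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\title{Comparable Utility by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caradonna and Raines (2026) call utilities comparable when a single flow on the allocation space raises them all at unit speed. We give short, self-contained proofs of their main results, at full strength. The hardest of these determines the common local numeraires of a non-separable preference profile, and was proved with Cartan's method of equivalence and an integrability theorem of Veblen and Thomas. We write each numeraire down by one-variable integrals and verify the formula with the mean value theorem. We also prove their comparability criterion without a partition of unity, and their characterization of utilitarianism without a welfarism theorem.
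\end{abstract}

\section{Introduction}

A planner who weighs one person's gain against another's loss needs a scale on which both can be read. \cite{CR}, henceforth CR, propose that such a scale is a flow on the space of allocations, which acts like a numeraire good. They show that these flows are the units of measure of individual utilities. They then determine when given utilities share a unit, how such utilities must be aggregated, and which units a profile of ordinal preferences admits.

Our aim is to simplify the proofs. Since CR present several results as main ones, we prove each of them. Theorems \ref{unitthm}--\ref{septhm} below are their Theorems 1--4, and Theorem \ref{mainthm} is their Theorem 6, the existence theorem for common numeraires.\footnote{We do not revisit their supplementary quasilinear normal form (their Theorem 5).} We assume none of their results. Beyond calculus and linear algebra, we need only the existence, uniqueness and smoothness of the flow of a vector field. The following example shows the kind of argument involved.

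\begin{example}
Suppose that moving from $y$ to $x$ changes three individuals' utilities by $(3,-1,-2)$, and that the planner strictly approves. By anonymity, she would also approve this move if the changes were $(-1,-2,3)$ or $(-2,3,-1)$. We will see that, for the fixed pair $x,y$, a sum of approved vectors is approved. These three sum to zero, so she strictly approves a move that affects nobody, against the Pareto axiom.\hfill$\blacksquare$
\end{example}

The largest saving is in Theorem \ref{mainthm}. The original proof uses seven lemmas and a proposition. It lifts a coframe to a larger space, computes structure equations separately in dimension two and above, and then quotes an existence theorem for overdetermined partial differential equations. We replace the geometry by the chain rule, and the existence theorem by a formula. In utility coordinates, the $i$th component of a numeraire depends on the $i$th coordinate alone, so it can be found by solving one scalar linear equation along the $i$th axis. It remains to check that the resulting vector field also works off the axes. If $m$ is its largest error on a cube of radius $\varepsilon$, the mean value theorem bounds $m$ by a constant times $\varepsilon m$. Hence $m=0$ on a small cube.

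For Theorem \ref{utilthm}, CR adapt four lemmas and a theorem of \cite{DG}. We argue directly from the axioms, with two allocations and their midpoint. For Theorem \ref{compthm}, CR patch local solutions together, whereas we use one global formula. Their proofs of Theorems \ref{unitthm} and \ref{septhm} are already short. We keep their constructions, streamline two steps in the first, and claim no improvement in the second.

\section{Related Literature}

The framework and the theorems are due to CR, who build on \cite{Caradonna}. So are the functions $K^i$ below and the coframe dual to our fields $E_i$. We know of no other proofs of these theorems, but our arguments have several antecedents.

{\bf Symmetries of Webs \& Frames}: The indifference surfaces of a profile form a web, and a common numeraire is a continuous symmetry of it. The planar case goes back to \cite{Cartan}, as does the use of coordinates in which the symmetry is a diagonal translation; see \cite{Agafonov}. It is classical that the symmetries of a regular frame are counted by the rank of its structure functions and their derivatives \citep{Olver}. The closest treatments we know are \cite{Pecastaing}, who builds the graph of a symmetry with the Frobenius theorem, and \cite{Atkins}, who obtains Killing fields as parallel sections of a bundle. CR instead use \cite{VT}. These methods cover more general problems than ours. Our contribution is to show that here an explicit formula makes any integrability theorem unnecessary.

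{\bf Overdetermined Systems}: Solving some equations, and then showing that the errors in the others obey a homogeneous system, is a standard strategy. Our errors obey a system of the type studied by Darboux, in which each unknown has data on its own coordinate subspace; see \cite{BJK}. We need only uniqueness for it, and prove this by the usual Picard estimate. The formula used for Theorem \ref{compthm} is the Cayley--Hamilton expression for the generalized inverse due to \cite{Decell}, which we also verify directly.

{\bf Social Choice}: On an unrestricted domain, Theorem \ref{utilthm} is due to \cite{DG}. Deriving equal weights from additivity and symmetry goes back at least to \cite{Chernoff} and \cite{Milnor}. Neither summing over permutations nor substituting a Pareto-indifferent alternative is a new device. We combine them so that the pair being ranked stays fixed, and no ordering of utility vectors has to be constructed. In a different model, \cite{DO} also bypass welfarism, and also use quadratic interpolation at three alternatives.

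\section{Units for Individual Utility}

Allocations form a convex open set $\X\subseteq\R^d$, where $d\ge2$.\footnote{A relatively open convex set takes this form in coordinates on its affine hull.} A {\bf utility} is a smooth real function whose gradient never vanishes, and a {\bf preference} is an ordering represented by a utility. For a vector field $X$ and a function $f$, we write $Xf=X\cdot\nabla f$.

A {\bf virtual commodity} is a maximal smooth flow $\varphi$. Thus $\varphi_t(x)$ is defined on an open set of pairs $(x,t)$, the feasible $t$ for each $x$ form an interval about zero, $\varphi_0(x)=x$, and $\varphi_{t'}(\varphi_t(x))=\varphi_{t+t'}(x)$. Its {\bf generator} is $\dot\varphi=\partial_t\varphi_t|_{t=0}$. Each smooth vector field generates exactly one maximal flow \citep[Theorem 9.12]{Lee}.

We call $\varphi$ a {\bf numeraire} for $\succsim$ if, whenever the transfers are feasible:
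\begin{itemize}
\item[(N.1)] {\bf Invariance}: $x\succsim y$ if and only if $\varphi_t(x)\succsim\varphi_t(y)$.
\item[(N.2)] {\bf Monotonicity}: $\varphi_t(x)\succ x$ for $t>0$, and $x\succ\varphi_t(x)$ for $t<0$.
\end{itemize}
We call $\varphi$ a {\bf unit} for $u$ if $u(\varphi_t(x))=u(x)+t$ for all feasible $(x,t)$. Differentiating in $t$ shows this to be equivalent to:
\begin{equation}\label{unit}
Xu=1,\qquad\text{where }X=\dot\varphi.
\end{equation}
A unit for $u$ is plainly a numeraire for the preference $u$ represents. All these definitions apply equally on any connected open subset of $\X$.

\begin{theorem}\label{unitthm}
For any preference on $\X$:
\begin{itemize}
\item[(i)] Each of its numeraires is a unit for one of its representations.
\item[(ii)] Each of its representations has a unit, which is a numeraire for it.
\end{itemize}
Two of its representations have a unit in common exactly when their difference is constant.
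\end{theorem}

\section{Comparisons Across Individuals}

A profile $u=(u^1,\ldots,u^S)$ of utilities is {\bf comparable} if one virtual commodity is a unit for every $u^s$.

\subsection{A Test for Comparability}

\begin{theorem}\label{compthm}
Suppose the span of $\nabla u^1(x),\ldots,\nabla u^S(x)$ has the same dimension at every $x\in\X$. Then $u$ is comparable if and only if, at every $x$, the affine hull of these gradients omits the origin.
\end{theorem}

The generator we construct is a rational function of the gradients. In particular, it is real analytic whenever the utilities are.

\subsection{Comparability \& Utilitarianism}

Let $F$ assign a preference $\succeq_u$ to each comparable profile $u$. The following axioms range over all comparable profiles and all allocations.
\begin{itemize}
\item[(CUC)] {\bf Cardinal Unit-Comparability}: $F(\alpha u+\beta)=F(u)$ for $\alpha>0$ and $\beta\in\R^S$.
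\item[(IIA)] {\bf Independence}: Two profiles that agree at $x$ and at $y$ yield the same ranking of $x$ and $y$.
\item[(SP)] {\bf Strong Pareto}: If $u(x)\ge u(y)$ in every component, then $x\succeq_u y$, and strictly so unless $u(x)=u(y)$.
\item[(A)] {\bf Anonymity}: Permuting the components of $u$ leaves $F(u)$ unchanged.
\end{itemize}

\begin{theorem}\label{utilthm}
The map $F$ obeys (CUC), (IIA), (SP) and (A) if and only if $\sum_s u^s$ represents $\succeq_u$ for every comparable $u$.
\end{theorem}

\section{Common Numeraires for Ordinal Profiles}

Now take $d+1$ preferences and a status quo $x_0$. We ask which virtual commodities near $x_0$ are numeraires for all of them.

\subsection{Separable Profiles}

\begin{theorem}\label{septhm}
Suppose that on a connected open neighborhood $\mathcal N$ of $x_0$ the preferences have representations $v^1,\ldots,v^{d+1}$, where $v=(v^1,\ldots,v^d)$ is smoothly invertible and $v^{d+1}=\lambda\cdot v$ for some $\lambda\in\{-1,1\}^d$. Then the common numeraires on $\mathcal N$ are exactly the virtual commodities:
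\[
\varphi_t(x)=v^{-1}\Big(e^{at}v(x)+\frac{e^{at}-1}{a}\,b\Big),
\]
where $a\in\R$ and $b\in\R^d$ satisfy $av+b\gg0$ and $\lambda\cdot(av+b)>0$ on $\mathcal N$. For $a=0$, the fraction is read as $t$.
\end{theorem}

\subsection{Profiles Without Separability}

Fix any representations $u^1,\ldots,u^d,\bar u$. Subtracting constants, we may take $u^i(x_0)=0$.
\begin{itemize}
\item[(R.1)] {\bf Full Rank}: At $x_0$, the gradients of $u^1,\ldots,u^d$ are independent, and that of $\bar u$ is a combination of them with positive coefficients.
\end{itemize}
We can then use $u=(u^1,\ldots,u^d)$ as coordinates, with origin $x_0$ and standard basis $e_1,\ldots,e_d$. Gradients and vector fields are expressed in these coordinates. We write $\partial_i=\partial/\partial u^i$, $\bar u_i=\partial_i\bar u$ and $\bar u_{ij}=\partial_i\partial_j\bar u$, so that $\bar u_i>0$ near $x_0$. The {\bf separability indices} are the functions:
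\[
\frac{\bar u_{ij}}{\bar u_i\bar u_j}-\frac{\bar u_{ik}}{\bar u_i\bar u_k}\quad(d\ge3;\ i,j,k\text{ distinct}),
\qquad
\bigg|\frac{\partial_1\partial_2\ln(\bar u_1/\bar u_2)}{\bar u_1\bar u_2}\bigg|^{1/2}\quad(d=2).
\]
\begin{itemize}
\item[(R.2)] {\bf Non-Separability}: Some index $h$ is positive at $x_0$.
\end{itemize}
Fix such an $h$, and put $w^i=h\bar u_i$ and $K^i=-\ln w^i$. For $j_0\ne i$, define:
\[
Q^i_{j_0}=\partial_{j_0}K^i,\qquad
Q^i_{j_0\ldots j_lk}=\partial_kQ^i_{j_0\ldots j_l}+Q^i_{j_0\ldots j_l}\,\partial_k\big(K^{j_0}+\cdots+K^{j_l}\big).
\]
Let $\M_L$ be the matrix with one row $\big(Q^i_{j_0\ldots j_l1},\ldots,Q^i_{j_0\ldots j_ld}\big)$ for each tuple $(i,j_0,\ldots,j_l)$ with $j_0\ne i$ and $0\le l\le L$. Its rank is nondecreasing in $L$ and at most $d$. Let $L^*$ be the least $L$ for which $\M_L(x_0)$ and $\M_{L+1}(x_0)$ have equal rank.
\begin{itemize}
\item[(R.3)] {\bf Constant Rank}: The rank of $\M_{L^*+1}$ is constant near $x_0$.
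\end{itemize}

These three conditions follow from the hypotheses of CR's Theorem 6.\footnote{CR also require every index to have locally constant sign, and every $\M_L$ with $L\le L^*$ to have locally constant rank. A nonzero index always yields a positive one, since exchanging $j$ and $k$ reverses its sign.} A {\bf local numeraire} is a common numeraire on some connected open neighborhood of $x_0$. We identify two of them when their generators agree near $x_0$.

\begin{theorem}\label{mainthm}
Under (R.1)--(R.3), the map $\varphi\mapsto\dot\varphi(x_0)$ is a bijection from the local numeraires onto $\ker\M_{L^*}(x_0)\cap\R^d_{++}$. The numeraire corresponding to $\xi$ has generator $\sum_if_i(u^i)\partial_i$, where:
\begin{equation}\label{formula}
f_i(t)=\frac{1}{w^i(te_i)}\bigg[w^i(0)\,\xi^i-\sum_{j\ne i}\xi^j\int_0^t(\partial_jw^i)(\tau e_i)\,d\tau\bigg].
\end{equation}
In particular, local numeraires exist exactly when this kernel contains a strictly positive vector, and they then form a smooth family with $d-\operatorname{rank}\M_{L^*}(x_0)$ parameters.
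\end{theorem}

Formula \eqref{formula} does not appear in CR. The matrices $\M_L$ also have a simple meaning. Define:
\begin{equation}\label{invariants}
E_j=e^{K^j}\partial_j=\frac{1}{h\bar u_j}\,\partial_j,
\qquad
\I_L=\big\{E_{j_l}\cdots E_{j_0}K^i:\ j_0\ne i,\ 0\le l\le L\big\}.
\end{equation}
We show in Appendix \ref{mainproof} that the rows of $\M_L$ are positive multiples of the gradients of the functions in $\I_L$, and that every local numeraire leaves these functions unchanged.

\section{An Illustration}

The functions $\I_L$ give a quick derivation of an example of CR.

\begin{example}
Let three individuals care only about $x^1$, $x^2$ and $x^3$, respectively, and let $\bar u=g(x^1+x^2)+x^3$, with $g'>0>g''$. Write $T=-g'/g''$ for the risk tolerance of $g$. Taking $h=-g''/(g')^2$ gives $K^1=K^2=\ln T$ and $K^3=\ln(Tg')$, so that $\I_0=\{T',\,T'-1,\,0\}$. A local numeraire raises $x^1+x^2$ while leaving $T'$ unchanged, so $T$ must be locally affine. Conversely, if $T$ is locally affine, every $\M_L$ vanishes near $x_0$, and each $\xi\in\R^3_{++}$ yields a local numeraire. Thus one exists exactly when $g$ is locally of the HARA form.\hfill$\blacksquare$
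\end{example}

\section{Conclusion}

Under CR's regularity conditions, common units can be written down explicitly. For given utilities, a rational expression in their gradients suffices. For given non-separable preferences, integrals along the coordinate axes suffice. Aggregation is equally direct, since the axioms force the utilitarian ranking on one pair of allocations at a time.

\begin{thebibliography}{99}

\bibitem[Agafonov(2014)]{Agafonov}
Agafonov, S.~I. (2014): ``Gronwall's conjecture for 3-webs with infinitesimal symmetries,'' arXiv:1411.0874.

\bibitem[Atkins(2008)]{Atkins}
Atkins, R. (2008): ``The Lie algebra of local Killing fields,'' arXiv:0808.3740.

\bibitem[Benfield et~al.(2017)]{BJK}
Benfield, M., H.~K. Jenssen, and I.~A. Kogan (2017): ``On two theorems of Darboux,'' arXiv:1709.07473.

\bibitem[Caradonna(2024)]{Caradonna}
Caradonna, P. (2024): Paper introducing virtual numeraires in revealed preference theory, as cited in Caradonna and Raines (2026).

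\bibitem[Caradonna and Raines(2026)]{CR}
Caradonna, P. and Z. Raines (2026): ``Interpersonally comparable utility,'' arXiv preprint, August 2026.

\bibitem[Cartan(1908)]{Cartan}
Cartan, \'E. (1908): ``Les sous-groupes des groupes continus de transformations,'' \emph{Annales scientifiques de l'\'Ecole Normale Sup\'erieure}, 25, 57--194.

\bibitem[Chernoff(1954)]{Chernoff}
Chernoff, H. (1954): ``Rational selection of decision functions,'' \emph{Econometrica}, 22, 422--443.

\bibitem[d'Aspremont and Gevers(1977)]{DG}
d'Aspremont, C. and L. Gevers (1977): ``Equity and the informational basis of collective choice,'' \emph{Review of Economic Studies}, 44, 199--209.

\bibitem[Decell(1965)]{Decell}
Decell, H.~P. (1965): ``An application of the Cayley--Hamilton theorem to generalized matrix inversion,'' \emph{SIAM Review}, 7, 526--528.

\bibitem[Doi and Okamoto(2026)]{DO}
Doi, R. and N. Okamoto (2026): ``On extensive measurement in social choice,'' arXiv:2612.27903.

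\bibitem[Lee(2013)]{Lee}
Lee, J.~M. (2013): \emph{Introduction to Smooth Manifolds}, 2nd ed., Springer.

\bibitem[Milnor(1954)]{Milnor}
Milnor, J. (1954): ``Games against nature,'' in \emph{Decision Processes}, ed.\ by R.~M. Thrall, C.~H. Coombs, and R.~L. Davis, Wiley.

\bibitem[Olver(1995)]{Olver}
Olver, P.~J. (1995): \emph{Equivalence, Invariants, and Symmetry}, Cambridge University Press.

\bibitem[Pecastaing(2014)]{Pecastaing}
Pecastaing, V. (2014): ``On two theorems about local automorphisms of geometric structures,'' arXiv:1402.5048.

\bibitem[Veblen and Thomas(1926)]{VT}
Veblen, O. and J.~M. Thomas (1926): ``Projective invariants of affine geometry of paths,'' \emph{Annals of Mathematics}, 27, 279--296.

\end{thebibliography}

\appendix

\section{A Numeraire Lemma}

\begin{lemma}\label{numlemma}
Let $u$ be a utility on a connected open set $U$, and let $\varphi$ be a virtual commodity on $U$ with generator $X$. The following are equivalent:
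\begin{itemize}
\item[(a)] $\varphi$ is a numeraire for the preference represented by $u$.
\item[(b)] $Xu=f\circ u$ for a smooth $f>0$ on the open interval $u(U)$.
\item[(c)] $\varphi$ is a unit for $H\circ u$, for some smooth $H$ with $H'>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Given (b), take $H'=1/f$. Then $X(H\circ u)=1$, which is (c). Clearly (c) implies (a).

Assume (a), and let $g_x(t)=u(\varphi_t(x))$. If $u(x)=u(y)$, then $g_x=g_y$ near zero by (N.1). Hence $Xu(x)=g_x'(0)$ depends only on $u(x)$. This defines $f$, and $g_x'=f\circ g_x$.

For fixed feasible $t$, (N.1) makes $u\circ\varphi_t$ constant, near $x$, on the level set of $u$ through $x$. By the Lagrange multiplier rule, its gradient at $x$ is a multiple of $\nabla u(x)$. Taking inner products with $X(x)$ shows that $g_x'(t)$ is a multiple of $g_x'(0)$. By (N.2), $g_x(t)>g_x(0)$ for $t>0$, so $g_x'(0)$ can be neither zero nor negative. Thus $f>0$. It follows that $g_x$ has a smooth inverse, and that $f=g_x'\circ g_x^{-1}$ is smooth near $u(x)$.
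\end{proof}

\section{Proof of Theorem \ref{unitthm}}

\begin{proof}
Part (i) is contained in Lemma \ref{numlemma}. For (ii), the field $X=\nabla u/\|\nabla u\|^2$ satisfies \eqref{unit}, both for $u$ and for $u$ plus any constant. Finally, suppose two representations $u$ and $v$ share a unit, and write $v=H\circ u$. Then $H(u(x)+t)=H(u(x))+t$ for each $x$ and all small $t$. So $H'=1$ on the interval $u(\X)$, and $v-u$ is constant.
\end{proof}

\section{Proof of Theorem \ref{compthm}}

\begin{proof}
Let $A(x)$ have rows $\nabla u^s(x)$ and rank $r$, and let $\one=(1,\ldots,1)^\top$. By \eqref{unit}, comparability means that $AX=\one$ has a smooth solution $X$. The affine hull omits the origin exactly when $\one$ is orthogonal to $\ker A^\top$, that is, when $\one$ lies in the range of $A$. This proves necessity.

For sufficiency, let $G=AA^\top$, a symmetric matrix with the same range as $A$. Write:
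\[
\det(tI-G)=t^{S-r}q(t),\qquad q(t)=q_0+q_1t+\cdots+q_rt^r.
\]
The $q_k$ are smooth in $x$, and the roots of $q$ are the nonzero eigenvalues of $G$. Hence $q_0$ never vanishes, and $q(G)$ is zero on the range of $G$. In particular $q(G)\one=0$, which says that the smooth field:
\[
X=-\frac1{q_0}\,A^\top\big(q_1I+q_2G+\cdots+q_rG^{r-1}\big)\one
\]
satisfies $AX=\one$.
\end{proof}

\section{Proof of Theorem \ref{utilthm}}

\begin{proof}
The sum $\sum_su^s$ has derivative $S$ along a common unit, so it is a utility. The rule it defines clearly obeys the axioms.

Conversely, assume the axioms. Fix $x\ne y$, with midpoint $z$. Any three vectors in $\R^S$ are the values at $x,z,y$ of some comparable profile. Indeed, choose affine coordinates $\zeta$ in which these points lie on the first axis, and take $u^s=g^s(\zeta^1)+\zeta^2$, with $g^s$ an interpolating polynomial. Translation in the second coordinate $\zeta^2$ is a common unit.

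Let $R$ stand for either $\succeq$ or $\succ$. By (CUC) and (IIA), there is a set $P\subseteq\R^S$ such that, for comparable $u$:
\[
x\mathrel{R_u}y\quad\iff\quad u(x)-u(y)\in P.
\]
By (A), $P$ is closed under permutations of coordinates. It is also closed under addition. To see this, let $a,b\in P$, and consider profiles with the following values at $(x,z,y)$.
\begin{itemize}
\item At $(a,0,0)$, we have $x\mathrel Ry$, and $y\sim z$ by (SP). So $x\mathrel Rz$.
\item At $(0,0,-b)$, we have $z\sim x$ by (SP), and $x\mathrel Ry$. So $z\mathrel Ry$.
\item At $(a,0,-b)$, both conclusions persist by (IIA). So $x\mathrel Ry$, and $a+b\in P$.
\end{itemize}

Now suppose $x\mathrel{R_u}y$. Adding the $S$ cyclic shifts of $u(x)-u(y)$ gives $\sigma\one\in P$, where $\sigma=\sum_s\big(u^s(x)-u^s(y)\big)$. By (SP), $\sigma\ge0$ if $R$ is $\succeq$, and $\sigma>0$ if $R$ is $\succ$. Since this holds for every ordered pair of distinct allocations, and $\succeq_u$ is complete, the sum represents $\succeq_u$.
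\end{proof}

\section{Proof of Theorem \ref{septhm}}

\begin{proof}
In the coordinates $v$, the stated flow is the one generated by $X=av+b$. For this field, $Xv^i=av^i+b^i$ for all $i\le d+1$, where $b^{d+1}=\lambda\cdot b$. By Lemma \ref{numlemma}, its flow is a common numeraire exactly when the stated inequalities hold.

Conversely, for any common numeraire, Lemma \ref{numlemma} gives $Xv^i=f_i(v^i)$ for $i\le d+1$. Thus $f_{d+1}(\lambda\cdot v)=\sum_{i\le d}\lambda^if_i(v^i)$, and differentiating yields $f_{d+1}'(\lambda\cdot v)=f_i'(v^i)$ for every $i\le d$. This common value depends on $v^1$ alone, and also on $v^2$ alone. It therefore has zero gradient, and equals a constant $a$ on $\mathcal N$. Hence $X=av+b$ for some $b$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{mainproof}

\subsection{Preliminaries}

We work near $x_0$ throughout, and begin with three computations.

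\medskip\noindent{\bf The fields $E_j$ are ordinal.} Let $H_1,\ldots,H_d,H$ be smooth with positive derivatives. Replacing each $u^i$ by $H_i\circ u^i$ divides $\partial_i$ by $H_i'$ and, for $i\ne j$, divides $\partial_i\partial_j$ by $H_i'H_j'$. The operators $\bar u_i^{-1}\partial_i$ and $(\bar u_i\bar u_j)^{-1}\partial_i\partial_j$ are therefore unchanged. So is $h$; for $d=2$, note that $\ln(\bar u_1/\bar u_2)$ changes by $\ln H_2'(u^2)-\ln H_1'(u^1)$, whose mixed derivative is zero.

Replacing $\bar u$ by $H\circ\bar u$ multiplies each $\bar u_i$ by $H'$, fixes $\bar u_1/\bar u_2$, and sends:
\[
\frac{\bar u_{ij}}{\bar u_i\bar u_j}\quad\text{to}\quad\frac1{H'}\,\frac{\bar u_{ij}}{\bar u_i\bar u_j}+\frac{H''}{(H')^2}.
\]
It therefore divides $h$ by $H'$, whether $d=2$ or $d\ge3$. Neither replacement changes $E_j=(h\bar u_j)^{-1}\partial_j$.

\medskip\noindent{\bf The rows of $\M_L$ are rescaled gradients.} Let $c=E_{j_l}\cdots E_{j_0}K^i$, with $j_0\ne i$, and let $\kappa=K^{j_0}+\cdots+K^{j_l}$. We claim $c=e^\kappa Q^i_{j_0\ldots j_l}$. This holds for $l=0$ by definition. If it holds for $c$, the product rule gives:
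\[
\partial_kc=e^\kappa Q^i_{j_0\ldots j_lk},
\]
and multiplying by $e^{K^k}$ proves it for $E_kc$. The display now shows that the rows of $\M_L$ are the vectors $e^{-\kappa}\nabla c$, for $c\in\I_L$.

\medskip\noindent{\bf Two identities.} Call a smooth field {\bf diagonal} if it has the form $X=\sum_if_i(u^i)\partial_i$, and define its {\bf residuals} by:
\[
\rho_i=f_i'(u^i)-XK^i.
\]
For any smooth function $c$, we have $E_j(Xc)=e^{K^j}\big(f_j'\,\partial_jc+X\partial_jc\big)$ and $X(E_jc)=e^{K^j}\big((XK^j)\,\partial_jc+X\partial_jc\big)$. Subtracting:
\begin{equation}\label{idA}
E_j(Xc)=X(E_jc)+\rho_j\,E_jc.
\end{equation}
When $j\ne i$, the field $E_j$ annihilates $f_i'(u^i)$, so taking $c=K^i$ gives:
\begin{equation}\label{idB}
E_j\rho_i=-X(E_jK^i)-\rho_j\,E_jK^i\qquad(j\ne i).
\end{equation}

\subsection{Proof of the Theorem}

\begin{proof}
\emph{Step 1: A field $X$ generates a local numeraire if and only if, near $x_0$, it is diagonal with zero residuals, and $X(x_0)\gg0$.}

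Suppose $X$ generates a local numeraire. By Lemma \ref{numlemma}, it is diagonal with positive components, and there are representations $v^i=H_i\circ u^i$ and $\bar v=H\circ\bar u$ with $Xv^i=X\bar v=1$. In the coordinates $v$, we have $X=\sum_i\partial/\partial v^i$, which commutes with partial differentiation. Since $X\bar v=1$, the field $X$ annihilates every partial derivative of $\bar v$ of positive order. By ordinality, $E_j$ equals $\partial/\partial v^j$ times a smooth function of these derivatives. Thus $X$ commutes with $E_j$, and \eqref{idA} with $c=u^j$ gives $\rho_j=0$.

Conversely, let $X$ be diagonal with zero residuals and $X(x_0)\gg0$. As $E_j\bar u=1/h$, identity \eqref{idA} gives $E_j(X\bar u)=X(1/h)$ for every $j$. Equivalently:
\[
\nabla(X\bar u)=h\,X(1/h)\,\nabla\bar u.
\]
On a small box in the coordinates $(\bar u,u^2,\ldots,u^d)$, then, $X\bar u$ is a smooth function of $\bar u$ alone. On a small enough box, $Xu^i=f_i(u^i)$ and $X\bar u=\sum_if_i\bar u_i$ are also positive. So condition (b) of Lemma \ref{numlemma} holds there for all $d+1$ utilities.

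\medskip
\emph{Step 2: Necessity and uniqueness.}

Let $X$ generate a local numeraire, and put $\xi=X(x_0)\gg0$. Its residuals vanish, so \eqref{idB} gives $Xc=0$ for $c\in\I_0$, and \eqref{idA} extends this inductively to every $\I_L$. Hence $\xi\in\ker\M_{L^*}(x_0)$.

For any diagonal field with value $\xi$ at $x_0$, the condition that $\rho_i$ vanish on the $i$th axis reads:
\begin{equation}\label{ode}
f_i'(t)=(\partial_iK^i)(te_i)\,f_i(t)+\sum_{j\ne i}\xi^j\,(\partial_jK^i)(te_i),\qquad f_i(0)=\xi^i.
\end{equation}
The integrating factor $w^i(te_i)=e^{-K^i(te_i)}$ shows that \eqref{formula} is the unique solution. Thus $\xi$ determines $X$ near $x_0$.

\medskip
\emph{Step 3: Existence.}

Let $\xi\in\ker\M_{L^*}(x_0)\cap\R^d_{++}$, and define a diagonal field $X$ by \eqref{formula}. Then $X(x_0)=\xi$, and by \eqref{ode} and the choice of $\xi$:
\begin{equation}\label{data}
\rho_i=0\ \text{ on the $i$th axis},\qquad Xc=0\ \text{ at the origin, for all }c\in\I_{L^*}.
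\end{equation}
We show that all these functions vanish on a neighborhood of the origin.

Choose $c_1,\ldots,c_p\in\I_{L^*}$ whose gradients at $x_0$ form a basis for the row space of $\M_{L^*}(x_0)$, which is also that of $\M_{L^*+1}(x_0)$. The gradients stay independent nearby, so by (R.3) they remain a basis for the row space of $\M_{L^*+1}$. For $c\in\I_{L^*}$ we have $E_jc\in\I_{L^*+1}$. Hence $\nabla(E_jc)=\sum_k\beta_k\nabla c_k$, with continuous coefficients $\beta_k$ that depend on $j$ and $c$ but not on $\xi$. Therefore:
\begin{equation}\label{closure}
X(E_jc)=\sum_{k=1}^p\beta_k\,Xc_k,
\end{equation}
where the sum is zero if $p=0$.

Let $m$ be the largest absolute value attained on the cube $B=[-\varepsilon,\varepsilon]^d$ by any of the finitely many functions $\rho_i$ and $Xc$, $c\in\I_{L^*}$. Recall that $\partial_j=w^jE_j$, and that $E_jK^i\in\I_0$ for $j\ne i$. By \eqref{idA}, \eqref{idB} and \eqref{closure}, on $B$ we have:
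\[
|\partial_j(Xc)|\le Cm\quad\text{for all }j,\qquad\qquad|\partial_j\rho_i|\le Cm\quad\text{for }j\ne i.
\]
Here $C>0$ depends only on bounds for the $w^j$, the $\beta_k$ and the members of $\I_{L^*+1}$ on one fixed cube. It is thus independent of $\xi$, and of $\varepsilon$ once $\varepsilon$ is small.

Take $u\in B$. Apply the mean value theorem to $Xc$ on the segment from $0$ to $u$. Apply it to $\rho_i$ on the segment from $u^ie_i$ to $u$, along which the $i$th coordinate is constant. By \eqref{data}, each function is zero at the start of its segment, so $|Xc(u)|$ and $|\rho_i(u)|$ are at most $Cd\varepsilon m$. Hence:
\[
m\le Cd\varepsilon\,m,
\]
and $m=0$ once $\varepsilon<1/(Cd)$. By Step 1, $X$ generates a local numeraire.

Finally, $\ker\M_{L^*}(x_0)\cap\R^d_{++}$ is open in a vector space of dimension $d-\operatorname{rank}\M_{L^*}(x_0)$. The generator \eqref{formula} is linear in $\xi$, so it and its flow depend smoothly on $\xi$.
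\end{proof}

\end{document}
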